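# Continuous-variable measurement-device-independent certification with finitely many coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurement-device-independent (MDI) certification verifies quantum resources with untrusted detectors and trusted probe states. For continuous-variable (CV) systems, existing Gaussian-optics protocols draw the probes from a continuum of coherent states and cover restricted families of resources. We show that finitely many coherent states and homodyne detection certify every entangled bipartite bosonic state and every entanglement-preserving bosonic channel. Three states per input suffice for all entangled two-mode Gaussian states and all entanglement-preserving one-mode Gaussian channels. The corresponding witness is explicit, holds for all separable measurements, and has a finite-size bound against adaptive attacks. With Gaussian devices, three is the minimum: two states on one side certify only the Gaussian-steerable states, and two on both sides certify nothing. For $m$ modes per input, $2m+1$ states suffice for all Gaussian resources, including bound entangled states.

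## I. Introduction

How many different states must a user prepare in order to test an untrusted optical device? With trusted homodyne detectors, two coherent states can already show that a channel preserves entanglement [1], and three give benchmarks as strong as those of a Gaussian ensemble [2]. Such tests can, however, be passed by a classical device if the detectors are miscalibrated.

The MDI framework removes the trust in the detectors. In finite dimensions, trusted inputs allow the certification of every entangled state [3,4] and every quantum memory [5]. The standard constructions use tomographically complete inputs, and smaller sets can be treated numerically [6].

For CV systems, Abiuso *et al.* [7] showed that every entangled state can in principle be detected, using projections onto two-mode squeezed states and tomographically complete coherent inputs. They also gave a homodyne protocol for two-mode Gaussian states. Abiuso [8] extended it to Gaussian memories that do not break Gaussian incompatibility, which for pure loss requires a transmissivity above $1/2$. Larsen *et al.* [9] unified these protocols in one metrological inequality and demonstrated them experimentally. Hu *et al.* [10] recently treated Gaussian steering.

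The inequality of Ref. [9] concerns mean values under a continuous Gaussian prior. A modulator produces finitely many states, and an experiment has finitely many rounds. The inequality can fail for a finite set of states known to the adversary, since well-separated states can be identified almost perfectly.

In this article, we derive a witness for finite sets of coherent states, with a finite-size guarantee. We then show that finite sets and Gaussian optics certify all entangled states and all entanglement-preserving (EP) channels. For one mode per input, we determine exactly which Gaussian resources a set of each shape can certify. The work is theoretical, and all proofs are in the Supplementary Information.

## II. MDI certification via metrology with finite alphabets

Two independent coherent states $|\alpha\rangle$ and $|\beta\rangle$ are given to an untrusted party, Eve, who returns an answer $\xi$. Each state is drawn uniformly from a finite set, its *alphabet*. In an entanglement test, the inputs go to two stations that share a state. In a memory test, $|\beta\rangle$ arrives after $|\alpha\rangle$ has been stored.

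If the shared state is separable, or the memory is entanglement breaking (EB), Eve's overall measurement on the inputs is separable (see Methods). We say that the alphabets *certify* a resource if some score, a function of the inputs and the answer, has a larger mean with that resource than its supremum over all separable measurements.

In Ref. [9], Eve estimates $\alpha-\beta^*$ under Gaussian priors of width $\sigma$. Local measurements with one-way communication then give a mean squared error of at least $2\sigma^2/(1+\sigma^2)$. That proof differentiates the prior, so a discrete alphabet needs another argument.

We draw $\alpha$ and $\beta$ from the $K\ge3$ amplitudes $\sqrt N e^{2\pi ik/K}$. As in the entanglement test of Ref. [7], we allow weights $g_A,g_B\ge0$, with $g_A^2+g_B^2=1$. The target and the score are

$$\gamma=g_A\alpha-g_B\beta^*,\qquad S=|\gamma|^2-|\xi-\gamma|^2. \tag{1}$$

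Define

$$G=N^2(1+\delta_K)^2,\qquad \delta_K=\sqrt{\frac{N^{K-2}}{(K-1)!}}. \tag{2}$$

**Result 1.** *Every separable measurement satisfies $\langle S\rangle\le G$, or equivalently*

$$\mathsf{Err}(\gamma):=\langle|\xi-\gamma|^2\rangle\ge N-G. \tag{3}$$

*Suppose that $n$ rounds are played with fresh inputs, and that each round's measurement is separable conditioned on all earlier inputs and answers. Then, for $0<\Delta\le2/3$,*

$$\Pr\Big[\frac1n\sum_{l=1}^nS_l\ge(1+\Delta)G\Big]\le\exp\Big(-\frac{nG\Delta^2}{16N}\Big). \tag{4}$$

Eve may know the alphabet, adapt her strategy between rounds, and return unbounded answers. Any symbol-independent local channel acting on an input can be absorbed into her measurement. Result 1 therefore survives loss, thermal noise and phase diffusion in the sources. In particular, $N$ need only be an upper bound on their intensity.

The honest devices below produce a variable $z$ equal to $\gamma$ plus independent, centered noise of variance $\mu$. The answer $\xi=Nz/(N+\mu)$ gives $\langle S\rangle=N^2/(N+\mu)$. It violates Eq. (3) exactly when

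$$(\mu+N)(1+\delta_K)^2<1. \tag{5}$$

Since $\delta_K\to0$ as $N\to0$, **every $\mu<1$ gives a violation with three sufficiently weak coherent states.**

## III. MDI certification of CV entanglement

At each station, Eve performs a CV Bell measurement on the input and the local part of the shared state $\rho$. This is the measurement used in Ref. [9]. Combining the outcomes gives

$$\mu=\frac{1+\mathrm{EW}}2,\qquad \mathrm{EW}=\mathrm{Var}(g_A\hat x_A-g_B\hat x_B)+\mathrm{Var}(g_A\hat p_A+g_B\hat p_B), \tag{6}$$

where the variances refer to $\rho$. The condition $\mu<1$ is thus precisely a violation of the Duan–Simon criterion $\mathrm{EW}\ge1$ [11,12].

Other states require other scores. To *attenuate* an alphabet will mean to multiply all its amplitudes by a common factor $\epsilon>0$.

**Result 2.** *Let $\rho$ be an entangled bipartite state of finitely many modes.*

*(a) If $\rho$ is Gaussian and has a non-positive partial transpose, Gaussian devices violate Eq. (3) for any $K\ge3$, suitable weights, and all sufficiently small $N$. This includes every entangled two-mode Gaussian state.*

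*(b) If $\rho$ is Gaussian, it is certified by any two alphabets that affinely span their phase spaces, once they are sufficiently attenuated. A party with $m$ modes needs only $2m+1$ states.*

*(c) For any $\rho$, there is a $d$ such that its truncation to at most $d$ photons per party is entangled. For any such $d$, $\rho$ is certified by any two sufficiently attenuated alphabets on which no nonzero polynomial of degree at most $2d$ in the quadratures vanishes. A party with $m$ modes needs only $\binom{2m+2d}{2d}$ states.*

*In (b) and (c), Eve uses only Bell measurements and classical postprocessing.*

Part (b) includes the bound entangled Gaussian states of Ref. [13]. In part (c), six states per party suffice when $m=d=1$, as for a single photon shared between two lossy modes. The alphabet size in (c) cannot be bounded independently of the state (Appendix F).

We next ask whether two states could replace three. For a one-mode alphabet with at least two states, set $\chi=0$ if its amplitudes lie on a line, and $\chi=1$ otherwise. A two-state alphabet always has $\chi=0$.

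**Result 3.** *Let $\rho$ be a two-mode Gaussian state with covariance matrix $V$. If*

$$V+\tfrac i2\big(\chi_A\Omega\oplus(-\chi_B\Omega)\big)\not\ge0, \tag{7}$$

*then the alphabets, once sufficiently attenuated, certify $\rho$ with Gaussian devices. Otherwise, at any amplitudes, the statistics of all Gaussian devices can be reproduced with a separable state.*

For $\chi_A=\chi_B=1$, Eq. (7) is Simon's criterion [12]. When exactly one alphabet is collinear, it is the criterion for Gaussian steering from that side [14]. There are entangled Gaussian states that fail the latter [14], so three states on each side are necessary to cover the whole class.

## IV. MDI certification of a CV quantum memory

Eve now stores $|\alpha\rangle$ in a channel $\Lambda$ and performs a Bell measurement on its output and $|\beta\rangle$. A one-mode Gaussian channel acts on covariance matrices as $V\mapsto XVX^\top+Y$, and we write $\tau=\det X$. It is EP exactly when $2\sqrt{\det Y}<1+|\tau|$ [15].

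For $X=\sqrt\tau\,\mathbb I$, we choose $g_A^2=\tau/(1+\tau)$ and obtain

$$\mu=\frac{1+\tau+\operatorname{Tr}Y}{2(1+\tau)}. \tag{8}$$

For pure loss, $\mu=1/(1+\tau)$, which is below 1 for every $\tau>0$. The unequal weights remove the threshold $\tau>1/2$ of the earlier protocol.

**Result 4.** *Let $\Lambda$ be an EP channel on finitely many modes.*

*(a) If $\Lambda$ is a one-mode Gaussian channel, Gaussian devices violate Eq. (3) for any $K\ge3$, suitable weights, and all sufficiently small $N$.*

*(b) If $\Lambda$ is Gaussian, the conclusion of Result 2(b) holds.*

*(c) For any $\Lambda$, the conclusion of Result 2(c) holds, with the truncated Choi operator in place of the truncated state.*

**Result 5.** *Let $\Lambda$ be a one-mode Gaussian channel, with $\chi_A$ describing the stored alphabet and $\chi_B$ the later one. If*

$$2\sqrt{\det Y}<\chi_A|\tau|+\chi_B, \tag{9}$$

*then the alphabets, once sufficiently attenuated, certify $\Lambda$ with Gaussian devices. Otherwise, at any amplitudes, the statistics of all Gaussian devices can be reproduced with classical storage.*

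Results 3 and 5 give the following classification.

| Collinear alphabets | Two-mode Gaussian states certified | One-mode Gaussian channels certified |
|---|---|---|
| Both | None | None |
| Only $A$ | Gaussian-steerable from $A$ to $B$ | $2\sqrt{\det Y}<1$ |
| Only $B$ | Gaussian-steerable from $B$ to $A$ | $2\sqrt{\det Y}<\lvert\tau\rvert$ |
| Neither | All entangled states | All EP channels |

The channels in the third row are those that do not break Gaussian incompatibility [16]. This is the class reached in Ref. [8] with two continuous priors.

As an illustration, take pure loss with $\tau=0.8$, the value reported for the fiber memory of Ref. [9]. For $K=4$ and $N=0.1$, our formulas give $G\approx0.0108$ and an honest mean score of about $0.0153$. The threshold $1.3G\approx0.0141$ lies between them. By Eq. (4), an EB memory reaches it in $4\times10^4$ rounds with probability below $10^{-10}$. At $\tau=0.1$, Eq. (5) still holds with $K=4$ and $N=0.04$.

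## V. Conclusion

Finitely many coherent states and Gaussian measurements certify all bipartite CV entanglement and all EP bosonic channels without trusting the detectors. For the Gaussian resources used in current experiments, three states per input suffice, and the test has an explicit error probability against adaptive attacks.

These protocols use weak probes, and the number of rounds grows as the resource approaches the separable or EB boundary. Parts (b) and (c) give finite tests but no useful estimate of the required attenuation or number of rounds. We have not shown that their alphabet sizes are minimal beyond the one-mode Gaussian case. The impossibility statements in Results 3 and 5 apply to Gaussian devices only.

## Methods

### A. Units and Gaussian criteria

We write $\hat a=(\hat x+i\hat p)/\sqrt2$ and $\hat r=(\hat x_1,\hat p_1,\dots)$, with $[\hat r_j,\hat r_k]=i\Omega_{jk}$. A real symmetric $V$ is a covariance matrix if and only if $V+i\Omega/2\ge0$. The coherent state $\rho_\theta$ has mean $\theta\in\mathbb R^{2m}$ and covariance $\mathbb I/2$. Known displacements of the resource are compensated and will be omitted.

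Let $T=\mathrm{diag}(1,-1,\dots,1,-1)$. The Bell measurement on two systems returns the commuting variables $y=\hat r_1-T\hat r_2$. In complex form, its outcome is $\zeta=\hat a_1-\hat a_2^\dagger$.

We use three published criteria.

1. A Gaussian state is separable if and only if $V\ge V_A\oplus V_B$ for some covariance matrices $V_A,V_B$ [13].
2. Its partial transpose is positive if and only if $V+\frac i2(\Omega\oplus-\Omega)\ge0$. For two modes this is equivalent to separability [12,13].
3. A Gaussian channel $(X,Y)$ is EB if and only if $Y=Y_1+Y_2$ for real symmetric matrices with $Y_1+\frac i2X\Omega X^\top\ge0$ and $Y_2+\frac i2\Omega\ge0$. For one mode this reads $2\sqrt{\det Y}\ge1+|\tau|$ [15].

*Gaussian devices* consist of Gaussian ancillas, Gaussian unitaries, homodyne detection and classical feed-forward. In a memory test, they use $\Lambda$ once per round, and only classical data bypass it.

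### B. Witnessing via the limits of separable measurements

A measurement on the two inputs is *separable* if the operator of every event, compressed to any product of finite-dimensional subspaces, is a sum of products of positive operators. This class contains the one-way measurements of Ref. [9].

It also contains every measurement obtained from a separable state by local operations and classical communication, or from an EB memory. This follows from the integral representations of separable states and EB channels [17], since finite-dimensional separable operators form a closed cone. Conditioning on earlier rounds preserves these premises, provided the stations exchange only classical messages, or all storage between the two inputs is EB.

With finitely many answers, a separable measurement on finite-dimensional subspaces can be refined into finitely many rank-one elements $A_o\otimes B_o$. The answer is then a function $\xi_o$ of the refined outcome $o$.

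It suffices to prove Result 1 for finitely many answers. Rounding preserves separability, and dominated convergence extends the bounds on $\langle S\rangle$ and $\langle e^{tS}\rangle$ to general answers. If $\langle|\xi|^2\rangle=\infty$, then $\langle S\rangle=-\infty$ and Eq. (3) is trivial.

The other tests that we construct have finitely many answers, so their scores lie in an interval of finite length $w$. By the martingale form of Hoeffding's inequality [18], an adaptive separable strategy exceeds the separable bound by $\Delta$ on average over $n$ rounds with probability at most $e^{-2n\Delta^2/w^2}$.

# Supplementary Information

## Appendix A: Main metrological bounds

### 1. A single alphabet

We first show that any measurement on $|\alpha\rangle$ alone, with complex answer $\xi$, satisfies

$$|\langle\xi^*\alpha\rangle|^2\le G\,\langle|\xi|^2\rangle. \tag{A1}$$

The operator inequalities used are those behind the bounds of Yuen and Lax [19]. A finite alphabet requires both operator orderings.

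*Proof.* Let $\omega=e^{2\pi i/K}$. Let $\nu_j$ be the probability that a Poisson variable of mean $N$ equals $j$ modulo $K$. Grouping photon numbers modulo $K$ gives orthonormal vectors $|\phi_0\rangle,\dots,|\phi_{K-1}\rangle$ with

$$|\sqrt N\omega^k\rangle=\sum_j\omega^{jk}\sqrt{\nu_j}\,|\phi_j\rangle.$$

Averaging over the alphabet, with indices modulo $K$,

$$\bar\rho:=\mathbb E\,|\alpha\rangle\langle\alpha|=\sum_j\nu_j|\phi_j\rangle\langle\phi_j|,\qquad \mathbb E\big[\alpha|\alpha\rangle\langle\alpha|\big]=\sum_j\sqrt{N\nu_j\nu_{j+1}}\,|\phi_j\rangle\langle\phi_{j+1}|.$$

For a measurement $\{M_o\}$ on this space, put $\hat\xi=\sum_o\xi_oM_o$ and $\xi_{jk}=\langle\phi_j|\hat\xi|\phi_k\rangle$. Expanding $\sum_o(\xi_o-\hat\xi)^\dagger M_o(\xi_o-\hat\xi)\ge0$ gives $\sum_o|\xi_o|^2M_o\ge\hat\xi^\dagger\hat\xi$. The same argument applies to $\hat\xi\hat\xi^\dagger$. Taking traces against $\bar\rho$,

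$$\sum_{j,k}\nu_j|\xi_{jk}|^2\le\langle|\xi|^2\rangle,\qquad \sum_{j,k}\nu_k|\xi_{jk}|^2\le\langle|\xi|^2\rangle. \tag{A2}$$

Now $\langle\xi^*\alpha\rangle=\sum_j\xi_{j,j+1}^*\sqrt{N\nu_j\nu_{j+1}}$. For the terms $j\le K-2$, use Cauchy–Schwarz and the first bound in (A2). For the term $j=K-1$, use the second bound. This gives

$$|\langle\xi^*\alpha\rangle|\le\sqrt{\langle|\xi|^2\rangle}\Big(\sqrt{N(1-\nu_0)}+\sqrt{N\nu_{K-1}}\Big).$$

We have $1-\nu_0\le1-e^{-N}\le N$. A Poisson variable $l$ satisfies $\Pr[l\ge K-1]\le\mathbb E\binom l{K-1}$, so $\nu_{K-1}\le N^{K-1}/(K-1)!$. The bracket is therefore at most $N(1+\delta_K)$. ∎

### 2. Reduction of separable measurements

*Proof of Eq. (3).* Refine the measurement into elements $A_o\otimes B_o$ on the spans of the alphabets. Since

$$P(o,\alpha,\beta)\propto\langle\alpha|A_o|\alpha\rangle\langle\beta|B_o|\beta\rangle,$$

the inputs remain independent given $o$. Write $\bar\alpha_o,\bar\beta_o,\bar\gamma_o$ for the conditional means. Then $\langle\bar\alpha_o\bar\beta_o\rangle=\langle\alpha\beta\rangle=0$, and hence

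$$\langle|\bar\gamma_o|^2\rangle=g_A^2\langle|\bar\alpha_o|^2\rangle+g_B^2\langle|\bar\beta_o|^2\rangle.$$

The operators $\operatorname{Tr}[B_o\bar\rho]A_o$ form a measurement on the first input alone, with the same joint distribution of $(o,\alpha)$. Applying (A1) with $\xi=\bar\alpha_o$ gives $\langle|\bar\alpha_o|^2\rangle\le G$. The same holds for $\beta$, so

$$\langle|\bar\gamma_o|^2\rangle\le G. \tag{A3}$$

It follows that

$$\langle S\rangle=\big\langle2\operatorname{Re}(\xi_o^*\bar\gamma_o)-|\xi_o|^2\big\rangle\le\langle|\bar\gamma_o|^2\rangle\le G.$$

Since $\langle|\gamma|^2\rangle=N$, this is Eq. (3). ∎

### 3. Finitely many rounds

*Proof of Eq. (4).* Let $t>0$ and $u=2tN\le1/6$. Given $o$, the variables $\operatorname{Re}(\xi_o^*\alpha)$ and $\operatorname{Re}(\xi_o^*\beta^*)$ are independent and bounded in modulus by $|\xi_o|\sqrt N$. Applying Hoeffding's lemma [18] to each,

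$$\mathbb E[e^{tS}\mid o]\le\exp\!\big(2t\operatorname{Re}(\xi_o^*\bar\gamma_o)-t(1-u)|\xi_o|^2\big)\le\exp\Big(\frac{|\bar\gamma_o|^2}{2N}\,\frac u{1-u}\Big).$$

Because $|\bar\gamma_o|^2\le2N$, convexity and (A3) give

$$\langle e^{tS}\rangle\le1+\frac G{2N}\big(e^{u/(1-u)}-1\big)\le\exp\Big(\frac G{2N}(u+2u^2)\Big). \tag{A4}$$

For the last step, $(e^{u/(1-u)}-1-u)/u^2$ has a power series with positive coefficients and is below 2 at $u=1/6$.

Inequality (A4) holds conditioned on every history, so it can be multiplied over the rounds. By Markov's inequality, the probability in Eq. (4) is at most $\exp[\frac{nG}{2N}(2u^2-u\Delta)]$. Choose $u=\Delta/4$. ∎

## Appendix B: Violations with three states

*Proof of Eq. (6) and Result 2(a).* Let $z=g_A\zeta_A-g_B\zeta_B^*$ be formed from the two Bell outcomes. Its mean is $\gamma$, and its noise does not depend on the inputs. The inputs contribute $1/2$ to the variance of $z$, and $\rho$ contributes $\mathrm{EW}/2$. This proves Eq. (6).

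It remains to select modes with $\mathrm{EW}<1$. The reduction to two modes is known [20], and we include a short argument. By criterion 2, there are real vectors $u,v$ with

$$u^\top Vu+v^\top Vv<k_A-k_B,\qquad k_A=u_A^\top\Omega v_A,\quad k_B=u_B^\top\Omega v_B.$$

The uncertainty relation bounds the left side below by $|k_A+k_B|$, so $k_A>0>k_B$. Rescale the vectors so that $k_A-k_B=1$, and set $g_A=\sqrt{k_A}$, $g_B=\sqrt{-k_B}$. Then

$$\Big(\frac{u_A\cdot\hat r_A}{g_A},\frac{v_A\cdot\hat r_A}{g_A}\Big),\qquad\Big(-\frac{u_B\cdot\hat r_B}{g_B},\frac{v_B\cdot\hat r_B}{g_B}\Big)$$

are canonical pairs, which local Gaussian unitaries turn into modes. For these modes, $\mathrm{EW}=u^\top Vu+v^\top Vv<1$. Equation (5) completes the proof. ∎

*Proof of Eq. (8) and Result 4(a).* Complete positivity requires $2\sqrt{\det Y}\ge|1-\tau|$, so an EP channel has $\tau>0$. Then $X/\sqrt\tau$ is symplectic. Gaussian unitaries before and after the channel can therefore replace $(X,Y)$ by $(\sqrt\tau\,\mathbb I,UYU^\top)$, for any symplectic $U$. The infimum of $\operatorname{Tr}UYU^\top$ is $2\sqrt{\det Y}$, so we may assume $\operatorname{Tr}Y<1+\tau$.

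The Bell outcome $\zeta$ has mean $\sqrt\tau\alpha-\beta^*$ and variance $(1+\tau+\operatorname{Tr}Y)/2$. Taking $z=\zeta/\sqrt{1+\tau}$ gives Eq. (8), with $\mu<1$. ∎

## Appendix C: Weak alphabets

### 1. From operators to finite tests

Let $\mathcal A\subset\mathbb R^{2m}$ be an alphabet, and let $L$ be the span of the differences of its points. Call a Hermitian operator *accessible* if it is a trace-norm limit, as $\epsilon\to0$, of real linear combinations of the states $\rho_{\epsilon\theta}$, $\theta\in\mathcal A$. Write $\partial_v\rho$ for the derivative of $\rho_\theta$ at $\theta=0$ in direction $v$.

**Lemma 1.**

*(i) The operators $\rho_0$ and $\partial_v\rho$, for $v\in L$, are accessible.*

*(ii) If no nonzero polynomial of degree at most $2d$ vanishes on $\mathcal A$, every Hermitian operator supported on at most $d$ photons is accessible.*

*(iii) Let $W_\xi$, for finitely many answers $\xi$, be real linear combinations of products of accessible operators of the two parties. Suppose that $\sum_\xi\operatorname{Tr}[M_\xi W_\xi]$ is larger for the honest measurement than its supremum over separable measurements. Then the alphabets certify the resource for all sufficiently small $\epsilon$.*

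*Proof.* For (i), use $\rho_{\epsilon\theta}\to\rho_0$ and $(\rho_{\epsilon\theta}-\rho_{\epsilon\theta'})/\epsilon\to\partial_{\theta-\theta'}\rho$.

For (ii), let $\alpha$ be the vector of complex amplitudes of $\theta$. In multi-index notation,

$$e^{|\alpha|^2}\rho_\theta=\sum_{j,k}\frac{\alpha^j\alpha^{*k}}{\sqrt{j!\,k!}}\,|j\rangle\langle k|,$$

with absolute convergence in trace norm. The monomials of degree at most $2d$ are linearly independent on $\mathcal A$. For $|j|,|k|\le d$, there are therefore weights $c(\theta)$ whose sum against $\alpha^j\alpha^{*k}$ is 1 and against every other such monomial is 0. Hence

$$\epsilon^{-|j|-|k|}\sum_\theta c(\theta)\,e^{\epsilon^2|\alpha|^2}\rho_{\epsilon\theta}=\frac{|j\rangle\langle k|}{\sqrt{j!\,k!}}+O(\epsilon).$$

Taking Hermitian parts of linear combinations gives real weights.

For (iii), approximate $W_\xi$ by

$$W_{\xi,\epsilon}=\sum_{\theta,\theta'}c_\epsilon(\xi,\theta,\theta')\,\rho_{\epsilon\theta}\otimes\rho_{\epsilon\theta'}.$$

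Up to the constant probability of each input pair, $\sum_\xi\operatorname{Tr}[M_\xi W_{\xi,\epsilon}]$ is the mean of the score $c_\epsilon$. For every measurement, the approximation changes this value by at most $\sum_\xi\|W_{\xi,\epsilon}-W_\xi\|_1$, which tends to zero. The strict gap survives. ∎

### 2. Fisher information of separable measurements

Refine a separable measurement into elements $|a_o\rangle\langle a_o|\otimes|b_o\rangle\langle b_o|$ on the spaces with at most one photon per party. These spaces support the joint vacuum $\rho_0$ and its first derivatives.

Let $q_o$ be the probability of $o$ on $\rho_0$. If $q_o=0$, its first derivatives vanish too. Otherwise, let $s_o$ be its logarithmic gradient. The Fisher matrix is $F=\sum_{q_o>0}q_os_os_o^\top$.

**Lemma 2.** *We have $F=F_A\oplus F_B$, and each block satisfies*

$$F_A\ge0,\qquad F_A+\Omega^\top F_A\Omega\le2\,\mathbb I. \tag{C1}$$

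The second inequality is a trade-off of the Gill–Massar type [21].

*Proof.* For one party, $\partial_v\rho=|v\rangle\langle0|+|0\rangle\langle v|$. Here $|v\rangle$ is the one-photon vector with amplitudes $(v_{x_k}+iv_{p_k})/\sqrt2$. Thus $\langle v|v\rangle=|v|^2/2$ and $|\Omega v\rangle=-i|v\rangle$.

For $v$ on side $A$ and $w$ on side $B$,

$$v^\top Fw=\sum_o\langle a_o|\partial_v\rho|a_o\rangle\langle b_o|\partial_w\rho|b_o\rangle=\operatorname{Tr}[\partial_v\rho]\operatorname{Tr}[\partial_w\rho]=0.$$

The sum can include the outcomes with $q_o=0$, because one of their two factors vanishes.

Next, $s_o\cdot v=2\operatorname{Re}\big(\langle a_o|v\rangle/\langle a_o|0\rangle\big)$. Therefore

$$v^\top(F_A+\Omega^\top F_A\Omega)v=4\sum_{q_o>0}|\langle a_o|v\rangle\langle b_o|0\rangle|^2\le4\langle v|v\rangle=2|v|^2.$$

The argument for $B$ is identical. ∎

### 3. A covariance criterion

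Assume that each alphabet either spans its phase space or is collinear, with unit direction $e$. Call a matrix $D$ *admissible* for that party if:

- in the spanning case, $D=V_0+\mathbb I/2$ for some covariance matrix $V_0$;
- in the collinear case, $D=ee^\top/2$.

**Lemma 3.** *Suppose that the honest outcome $y$ is Gaussian, with mean $R(\theta_A,\theta_B)$ and fixed covariance $C>0$. Then either the alphabets certify the resource for all sufficiently small $\epsilon$, or for every $\lambda>1$ there are admissible $D_A,D_B$ with*

$$\lambda C\ge R(D_A\oplus D_B)R^\top. \tag{C2}$$

*Proof.* Let $\Pi$ project onto $L=L_A\oplus L_B$, and put $F^*=\Pi R^\top C^{-1}R\Pi$. Let $\mathcal F$ consist of the symmetric matrices on $L$ that are bounded above by some $\Pi(F_A\oplus F_B)\Pi$, with both blocks satisfying (C1). This set is a compact convex set minus the positive cone, so it is closed and convex.

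*Case 1: $F^*\notin\mathcal F$.* There is a symmetric $Z$ supported on $L$ with

$$\operatorname{Tr}[ZF^*]>h:=\sup_{F\in\mathcal F}\operatorname{Tr}[ZF].$$

Finiteness of $h$ forces $Z\ge0$. For answers $\xi\in L$, define the two-party operators

$$W_\xi=2\,\partial_{Z\xi}\rho-(\xi^\top Z\xi)\,\rho_0.$$

By Lemma 1(i), they have the form required in Lemma 1(iii). By Lemma 2, a separable measurement gives

$$\sum_oq_o\big(2\xi_o^\top Zs_o-\xi_o^\top Z\xi_o\big)\le\sum_oq_os_o^\top Zs_o\le h.$$

The honest logarithmic gradient is $s(y)=R^\top C^{-1}y$. An answer $\xi(y)$ thus gives the value

$$\operatorname{Tr}[ZF^*]-\big\langle(\xi-s)^\top Z(\xi-s)\big\rangle,$$

with the average taken on vacuum inputs. A sufficiently good finitely valued approximation to $\Pi s(y)$ makes this larger than $h$. Lemma 1(iii) gives the first alternative.

*Case 2: $F^*\le\Pi(F_A\oplus F_B)\Pi$.* We construct an admissible $D_A$ with $F_A\le\lambda D_A^{-1}$ on $L_A$. In the collinear case this follows from $e^\top F_Ae\le2$.

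In the spanning case, put $H=(F_A-\Omega^\top F_A\Omega)/(2\lambda)$. By (C1),

$$0\le F_A\le\mathbb I+\lambda H\le\lambda(\mathbb I+H).$$

Since $\Omega^\top H\Omega=-H$, we also have $\mathbb I-\lambda H\ge0$, and so $\|H\|\le1/\lambda<1$. Set $D_A=(\mathbb I+H)^{-1}$. Then

$$V_0=D_A-\tfrac12\mathbb I=\tfrac12(\mathbb I-H)(\mathbb I+H)^{-1}$$

is positive and satisfies $\Omega^\top V_0\Omega=(4V_0)^{-1}$. Thus $2V_0$ is symplectic, and $V_0$ is the covariance matrix of a pure state.

Construct $D_B$ in the same way, and let $D=D_A\oplus D_B$. We obtain $\|C^{-1/2}RD^{1/2}\|^2\le\lambda$, which is (C2). ∎

## Appendix D: Certification of Gaussian resources

*Proof of Result 2(b).* The Bell measurements give $R=\mathbb I$ and $C=V'+\mathbb I/2$, where $V'=(T\oplus T)V(T\oplus T)$. If (C2) holds, then

$$V'+(\lambda-1)C\ge V_A\oplus V_B \tag{D1}$$

for some covariance matrices $V_A,V_B$. These stay bounded as $\lambda\to1$. Passing to a subsequence and applying criterion 1 shows that $V'$, and hence $V$, is separable. For an entangled state, the first alternative of Lemma 3 must hold. ∎

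*Proof of Result 4(b).* Here $R=(X,-T)$ and $C=XX^\top/2+Y+\mathbb I/2$. Inequality (C2) becomes

$$Y+(\lambda-1)C\ge XV_AX^\top+TV_BT. \tag{D2}$$

Both terms on the right stay bounded as $\lambda\to1$. Their subsequential limits satisfy the inequalities in criterion 3. Adding the positive remainder to either one shows that the channel is EB. An EP channel must therefore give the first alternative of Lemma 3. ∎

*Proof of certification in Results 3 and 5.* The case $\chi_A=\chi_B=1$ has just been proved. If both vanish, Eqs. (7) and (9) never hold.

Suppose that one alphabet is collinear, and let $f$ be a unit vector orthogonal to its direction. Then (D1) and (D2) hold with that party's covariance matrix replaced by $ee^\top/2-\mathbb I/2=-ff^\top/2$. We assume that certification fails for every choice of the squeezer introduced below, and show that Eq. (7) or (9) is false.

*States.* By symmetry, take $A$ collinear. Eve squeezes the resource mode at $A$, so that $V'$ is conjugated by $U\oplus\mathbb I$. Letting $\lambda\to1$ in (D1) and undoing the conjugation gives

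$$V'+\tfrac12(U^{-1}f)(U^{-1}f)^\top\oplus0+\tfrac i2(0\oplus\Omega)\ge0.$$

The vector $U^{-1}f$ can be made arbitrarily short, so $V'+\frac i2(0\oplus\Omega)\ge0$. Conjugating by $T\oplus T$ shows that Eq. (7) is false.

*Channels, $A$ collinear.* A squeezer $U$ before the memory turns (D2) into

$$Y+\tfrac12(XUf)(XUf)^\top+\tfrac i2\Omega\ge0.$$

Letting $Uf\to0$ gives $2\sqrt{\det Y}\ge1$.

*Channels, $B$ collinear.* Place a squeezer $U$ after the memory. Using $X\Omega X^\top=\tau\Omega$, we get

$$Y+\tfrac12(U^{-1}Tf)(U^{-1}Tf)^\top+\tfrac i2\tau\Omega\ge0.$$

Letting $U^{-1}Tf\to0$ gives $2\sqrt{\det Y}\ge|\tau|$. ∎

## Appendix E: Simulation for collinear alphabets

*Proof of the remaining statements of Results 3 and 5.* If $\chi_A=\chi_B=1$ and the criterion fails, the resource is itself separable or EB.

For the other cases we use two facts.

- Gaussian devices act on Wigner functions through classical transition probabilities [22]. They can therefore be simulated from a sample of the Wigner function of their input.
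- For a collinear alphabet $\{\theta_0+te\}$, Eve can obtain such a sample without knowing $t$. She measures $e\cdot\hat r$ by homodyne detection. She then draws the orthogonal coordinate from a Gaussian of mean $f\cdot\theta_0$ and variance $1/2$.

If both alphabets are collinear, Eve samples both inputs and simulates the Gaussian resource and devices classically.

*States, $A$ collinear.* When Eq. (7) fails, the Schur complement $V_{BB}-V_{BA}V_{AA}^{-1}V_{AB}$ is a covariance matrix. The Wigner function of $\rho$, conditioned on its coordinates $r_A$, is therefore that of a quantum state $\sigma_{r_A}$. This is the hidden-state model of Ref. [14].

Eve draws $r_A$ from its marginal, sends it to station $A$, and sends $\sigma_{r_A}$ to station $B$. Station $A$ samples its input and simulates its device. Station $B$ runs its original device. The shared state is separable and the statistics are unchanged. The case with $B$ collinear is symmetric.

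*Channels, $A$ collinear and $2\sqrt{\det Y}\ge1$.* Eve samples the first input and simulates the preprocessing. She stores the resulting phase-space point $r$ and any classical data. Later, she prepares the Gaussian state of mean $Xr$ and covariance $Y$, which is a valid state. Averaged over $r$, this reproduces the memory's output jointly with the classical data.

*Channels, $B$ collinear and $2\sqrt{\det Y}\ge|\tau|$.* Now $Y+\frac i2X\Omega X^\top\ge0$. This is the condition for a Gaussian measurement with scaling matrix $X$ and noise matrix $Y$ to exist [16]. Its outcome is distributed according to the Wigner function of the channel's output. Eve performs it in place of the channel and stores the outcome. She then samples the second input and simulates the final device. ∎

## Appendix F: Arbitrary states and channels

*Proof of Results 2(c) and 4(c).* Let $P_d$ project onto at most $d$ photons of one party. For a state or a channel, respectively, define

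$$J_d=(P_d\otimes P_d)\rho(P_d\otimes P_d),\qquad J_d=\sum_{|j|,|k|\le d}|j\rangle\langle k|\otimes P_d\Lambda(|j\rangle\langle k|)P_d.$$

*Some $J_d$ is entangled.* For states, $J_d\to\rho$ in trace norm, and the separable cone is closed. For channels, take any pure state $\psi$ of a reference and the input. Then $(\mathrm{id}\otimes\Lambda)(\psi)$ is the limit of $(Q_d\otimes\mathbb I)J_d(Q_d\otimes\mathbb I)^\dagger$, where $Q_d$ is the coefficient matrix of $\psi$ truncated on the input. If every $J_d$ were separable, $\Lambda$ would be EB.

*The honest measurement.* A Bell measurement on $m$ pairs of modes has density $\pi^{-m}|\Phi_\zeta\rangle\langle\Phi_\zeta|$. Here $|\Phi_0\rangle=\sum_j|j,j\rangle$, and $|\Phi_\zeta\rangle$ is obtained by displacing one member of each pair.

For a state, the induced measurement density $M(\zeta)$ on the inputs is a displaced copy of $\pi^{-m}\rho^\top$. For a channel, its compression by $P_d$ on the first input is

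$$\pi^{-m}\Big(\sum_{|j|,|k|\le d}|j\rangle\langle k|\otimes\Lambda(|j\rangle\langle k|)\Big)^{\!\top},$$

displaced on the second input. In both cases, the compression of $M(\zeta)$ by $P_d\otimes P_d$ is continuous in $\zeta$ and equals $\pi^{-m}J_d^\top$ at $\zeta=0$.

*The test.* Choose a Hermitian $W$ on this finite-dimensional space with $\operatorname{Tr}[WJ_d^\top]>0$ and $\operatorname{Tr}[W\sigma]\le0$ for all separable $\sigma$. By continuity, $\operatorname{Tr}[WM(\zeta)]>0$ on a ball around the origin.

Eve answers 1 if $\zeta$ lies in this ball and 0 otherwise. Selecting outcomes near the origin was suggested in Ref. [7] as a substitute for photodetection. With $W_1=W$ and $W_0=0$, the honest value is positive and every separable value is at most zero. Parts (ii) and (iii) of Lemma 1 complete the argument.

*The alphabet size.* For a party with $m$ modes, take the nonnegative integer points of $\mathbb R^{2m}$ with coordinate sum at most $2d$. There are $\binom{2m+2d}{2d}$ of them. The polynomials $\prod_i\binom{\theta_i}{k_i}$ with $|k|\le2d$ form a basis of the polynomials of degree at most $2d$, and their evaluation matrix on these points is unitriangular. No nonzero such polynomial vanishes on the alphabet. ∎

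*No fixed size suffices for all states.* The following argument uses the idea of $k$-entanglement-breaking maps [24]. Let $\mathbb F$ be the swap operator. On two $l$-level systems, the Werner state proportional to $\mathbb I-c\,\mathbb F$, with $0\le c\le1$, is separable exactly when $c\le1/l$ [23]. Thus $\rho\propto\mathbb I-\mathbb F/k$ on $k+1$ levels is entangled.

Suppose that alphabet $A$ has at most $k$ states. For any local measurements, each induced element on the span of the inputs is a sum of operators $(Q\otimes Q')\rho^\top(Q\otimes Q')^\dagger$, with $Q$ of rank at most $k$. Write $Q=QP$, where $P$ is a projector of rank $k$. Then

$$(P\otimes\mathbb I)\rho^\top(P\otimes\mathbb I)\propto(P\otimes P)(\mathbb I-\mathbb F/k)(P\otimes P)+P\otimes(\mathbb I-P),$$

which is separable. The statistics are therefore those of a separable measurement, and these alphabets cannot certify $\rho$ in the sense of Section II. ∎
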